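\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{The minimal backward error of the total least squares problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimal backward error of an arbitrary approximate solution of the total least squares (TLS), scaled TLS and data least squares problems. Earlier work gives an ``extended'' backward error. That quantity is a lower bound, is exact near the solution, and can vanish at vectors that are not solutions. We prove that the square of the true backward error is the value of a semidefinite program, and we obtain a dual formula and an optimal perturbation. We then derive a closed-form estimate $\nu$ from the singular value decomposition of $[A\ b]$. The backward error $\mu$ of the TLS problem satisfies $\nu/2\le\mu\le\nu$ for all data and all approximate solutions, and both constants are best possible. For several right-hand sides we prove $\nu/2\le\mu\le2\nu$. These bounds need no gap between singular values. When there is a gap, $\mu/\nu$ tends to one at the solution. We also give bounds that use only the two smallest singular values, and an exactly solvable example.
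\end{abstract}

\noindent{\bf Keywords:} total least squares, data least squares, backward error, singular value decomposition, semidefinite programming.

\vskip 5pt\noindent{\bf AMS subject classification:} 65F20, 65F35, 15A18.

\section{Introduction}

Let $A\in\R^{m\times n}$ and $B\in\R^{m\times d}$, where $m\ge N:=n+d$, and let $\gamma>0$. The scaled TLS problem \cite{GVL,PS} is
\begin{equation}\label{stls}
\min\|[F_1\ \ \gamma F_2]\|_F\quad\text{subject to}\quad (A+F_1)X=B+F_2 .
\end{equation}
The choice $\gamma=1$ is the TLS problem. The choice $\gamma=\infty$, meaning $F_2=0$, is the data least squares (DLS) problem. Given an approximate solution $Y$ and a weight $0<\theta<\infty$, the minimal backward error is
\begin{equation}\label{mu}
\mu=\min\bigl\{\|[\Delta A\ \ \theta\Delta B]\|_F:\ Y\text{ solves (\ref{stls}) with data }A+\Delta A,\ B+\Delta B\bigr\}.
\end{equation}
For $d=1$ we write $b,x,y$ in place of $B,X,Y$.

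The backward error decides whether a computed solution is as good as the data warrant, and it is the basis of stopping criteria. For ordinary least squares it is well understood. Exact formulas are given in \cite{WKS,Sun}, and a variational formula in \cite{Hal26}. The closed-form estimate of Karlson and Wald\'en \cite{KW} is always correct within a factor $\sqrt2$ \cite{GJT,Hal20}.

Much less is known about (\ref{mu}). A solution of (\ref{stls}) must satisfy a stationarity equation and also an inequality on singular values. Chang, Golub and Paige \cite{CGP}, for DLS, and Chang and Titley-Peloquin \cite{CT}, for scaled TLS with $d=1$, drop the inequality and solve the remaining problem. Its value $\mu_{\rm ext}$, the extended minimal backward error, is a lower bound for $\mu$. They show that it equals $\mu$ when $y$ is close enough to the solution, and they give asymptotic estimates for it; see also \cite{LZ}. The value of $\mu$ for a general $y$ is left undetermined. The difference matters because $\mu_{\rm ext}$ is zero at every stationary point of the objective function, and methods such as Rayleigh quotient iteration \cite{BHM} can converge to the wrong one. We know of no later formula for $\mu$, and of no estimate that is always correct within a constant factor.

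In this paper we solve this problem. Firstly, we express $\mu^2$ exactly as the value of a semidefinite program and of its dual, for all $Y$, $\gamma$ and $\theta$. Secondly, for the natural weight $\theta=\gamma$ we give a closed-form estimate. For the TLS problem with $d=1$, let $\sigma_i$ and $v_i$ be the singular values and right singular vectors of $[A\ b]$, and let $v$ be the unit vector along $[y^T\ {-1}]^T$. We prove that
\begin{equation}\label{main}
\frac{\nu}{2}\le\mu\le\nu,\qquad
\nu^2=\sum_{i=1}^n\frac{(\sigma_i^2-\sigma_{n+1}^2)^2}{\sigma_i^2+\sigma_{n+1}^2}\,(v_i^Tv)^2,
\end{equation}
with no hypothesis on $A$, $b$ or $y$, and that neither constant can be improved. Finally, we obtain such estimates for several right-hand sides and for the DLS problem.

Our starting point is the study of the TLS condition number by Jia and Li \cite{JL}. They remove the Kronecker products from the derivative of the solution by forming its Gram matrix. They then factor that matrix using only the SVD of $[A\ b]$, and analyze the blocks of the right singular vectors by the CS decomposition. The weights in (\ref{main}) are the reciprocals of their diagonal weights. We show that the same weights govern perturbations of any size (Lemma \ref{overlap}). The exact formulas rest on known variational descriptions of the Bures--Wasserstein distance \cite{BJL,Moh}, which we reprove in the form needed.

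Section 2 collects preliminaries. Section 3 gives the exact formulas, and Section 4 the closed-form bounds. An example is solved in Section 5, and Section 6 contains concluding remarks.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the 2-norm, the Frobenius norm and the nuclear norm. For symmetric matrices, $H\succeq0$ and $H\succ0$ mean positive semidefinite and positive definite. We put $t_+=\max\{t,0\}$.

\section{Preliminaries}

We allow $\gamma=\infty$ only for $d=1$, and then $x$ and $y$ are nonzero. Define
\[
C=[A\ \ \theta B],\quad G=C^TC,\quad D=\diag(I_n,\theta^2\gamma^{-2}I_d),\quad
Z_X=\begin{bmatrix}X\\-\theta^{-1}I_d\end{bmatrix},\quad Z=Z_Y .
\]
Let $C=U\Sigma V^T$ be a thin SVD, with $\sigma_1\ge\dots\ge\sigma_N$ and singular vectors $u_i,v_i$. Partition $V=[V_1\ V_2]$, where $V_1$ has $n$ columns.

For fixed $X$, the constraint in (\ref{stls}) is linear in $F_1,F_2$, and the squared minimum is $f_G(X)$, where
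\[
f_H(X)=\tr\bigl((Z_X^TDZ_X)^{-1}Z_X^THZ_X\bigr).
\]
So $Y$ solves the problem with data $\tilde C=C+E$ exactly when $\tilde C^T\tilde C$ belongs to
\[
\K=\{H\succeq0:\ f_H(Y)\le f_H(X)\text{ for all }X\}.
\]
We call such a $\tilde C$ \emph{feasible}. Then $\mu$ is the Frobenius distance from $C$ to the feasible matrices. These do not form a convex set, but their Gram matrices do.

\begin{lemma}\label{cone}
$\K$ is a closed convex cone, and it contains a positive definite matrix.

{\rm(i)} Let $\gamma<\infty$, and let the columns of $Z_\perp$ be a basis of the null space of $Z^TD$. A matrix $H\succeq0$ is in $\K$ if and only if, for some $\lambda\ge0$,
\[
Z_\perp^THZ=0,\qquad Z^T(H-\lambda D)Z\preceq0,\qquad Z_\perp^T(H-\lambda D)Z_\perp\succeq0 .
\]

{\rm(ii)} For $d=1$ and any $\gamma$, $\ \K=\{\lambda D+W:\ \lambda\ge0,\ W\succeq0,\ WZ=0\}$.
\end{lemma}

\pf Since $f_H(X)$ is linear in $H$, the set $\K$ is the intersection of the semidefinite cone with closed half-spaces through the origin. The value $f_H(X)$ depends only on the range of $Z_X$, and these ranges are dense among the subspaces of dimension $d$.

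If $\gamma<\infty$, Ky Fan's minimum principle shows that $H\in\K$ if and only if the range of $D^{1/2}Z$ is an invariant subspace of $D^{-1/2}HD^{-1/2}$ for its $d$ smallest eigenvalues. The orthogonal complement of this subspace is the range of $D^{1/2}Z_\perp$, so (i) follows.

Let $d=1$ and $H\in\K$. Put $\lambda=f_H(y)$ and $W=H-\lambda D$. Density gives $W\succeq0$, and $Z^TWZ=0$ then gives $WZ=0$. Conversely, if $H=\lambda D+W$ as in (ii), then $f_H(y)=\lambda\le f_H(x)$ for all $x$.

Finally, let $P$ be the orthogonal projector onto the range of $Z$. Then $D+I-P$ lies in $\K$. It is positive definite because $Z^TDZ\succ0$. \epf

The minimum in (\ref{mu}) is attained, since the feasible set is closed and contains $0$. Requiring $Y$ to be the \emph{unique} solution gives the same infimum. Indeed, write a feasible matrix as $OH^{1/2}$ with $O^TO=I$. Then $Y$ is the unique solution for the data $O(H+\varepsilon(I-P))^{1/2}$, for every $\varepsilon>0$. The extended error $\mu_{\rm ext}$ is obtained by omitting the condition $W\succeq0$ in (ii).

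For comparison we recall the formula of \cite{JL}. Let $d=\gamma=\theta=1$ and $0<\sigma_{n+1}<\sigma_n(A)$, and let $V_{11}$ be the leading $n\times n$ block of $V$. The absolute condition number of the solution $x$ is
\begin{equation}\label{jl}
\sqrt{1+\|x\|^2}\,\|V_{11}^{-T}S\|,\qquad S=\diag(s_i),\quad s_i=\frac{\sqrt{\sigma_i^2+\sigma_{n+1}^2}}{\sigma_i^2-\sigma_{n+1}^2}.
\end{equation}

\section{Computable formulas for the backward error}

By Lemma \ref{cone}, membership in $\K$ is described by linear matrix inequalities. Hence the following formula is a semidefinite program, and its size does not depend on $m$.

\begin{theorem}\label{primal}
Let $R=\Sigma V^T$. Then
\begin{equation}\label{sdp}
\mu^2=\min\Bigl\{\tr G-2\tr(R^TF)+\tr H:\ H\in\K,\ \begin{bmatrix}I_N&F\\F^T&H\end{bmatrix}\succeq0\Bigr\}.
\end{equation}
If $(F,H)$ is a minimizer and $O$ is an orthogonal polar factor of $RH^{1/2}$, then $UOH^{1/2}-C$ is an optimal perturbation.
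\end{theorem}

\pf The block inequality says that $H\succeq F^TF$. For a feasible $\tilde C$, the pair $F=U^T\tilde C$, $H=\tilde C^T\tilde C$ satisfies the constraints, and its objective value is $\|\tilde C-C\|_F^2$.

Conversely, let $(F,H)$ satisfy the constraints. Then $F=\Gamma H^{1/2}$ with $\|\Gamma\|\le1$, so
\[
\tr(R^TF)\le\|RH^{1/2}\|_*=\tr(R^TOH^{1/2}).
\]
The matrix $\tilde C=UOH^{1/2}$ has Gram matrix $H$ and is therefore feasible. By the last inequality, $\|\tilde C-C\|_F^2$ is at most the objective value of $(F,H)$. \epf

We next give a dual formula, which supplies lower bounds and identifies the optimal perturbation. Let $\K^*$ be the cone of symmetric $L$ with $\tr(LH)\ge0$ for all $H\in\K$.

\begin{theorem}\label{dual}
We have
\begin{equation}\label{dualf}
\mu^2=\sup\{\tr G-\tr(GT^{-1}):\ T\succ0,\ I-T\in\K^*\}.
\end{equation}
For $d=1$, the condition $I-T\in\K^*$ reads
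\begin{equation}\label{dualc}
\tr(DT)\le\tr D,\qquad p^TTp\le\|p\|^2\ \text{ for all }p\perp Z .
\end{equation}
If $C$ has full column rank, the supremum is attained at some $T$, and $C(T^{-1}-I)$ is the unique optimal perturbation.
\end{theorem}

\pf Lemma \ref{cone}(ii) gives (\ref{dualc}). For any $T\succ0$ and any $\tilde C$ with Gram matrix $H$, expanding the squares gives
\begin{equation}\label{id}
\|\tilde C-C\|_F^2=\tr G-\tr(GT^{-1})+\tr(H(I-T))+\|\tilde CT^{1/2}-CT^{-1/2}\|_F^2 .
\end{equation}
Hence $\mu^2$ is at least the supremum.

Suppose that $G\succ0$, and choose $H_0\in\K$ with $H_0\succ0$. The admissible $T$ satisfy $\tr(H_0T)\le\tr H_0$. Those with nonnegative objective also satisfy $\tr(GT^{-1})\le\tr G$. They therefore form a compact set of positive definite matrices, which contains $I$. So a maximizer $T$ exists. Put $H=T^{-1}GT^{-1}$.

For $L\in\K^*$ and small $s>0$, the matrix $T-sL$ is admissible. The derivative of the objective at $s=0$ is $-\tr(HL)$. Thus $\tr(HL)\ge0$ for all $L\in\K^*$, and $H\in\K^{**}=\K$. For $L=I-T$ both signs of $s$ are allowed, so $\tr(H(I-T))=0$. Consequently $\tilde C=CT^{-1}$ is feasible, and the last two terms of (\ref{id}) vanish. This proves (\ref{dualf}). Any other optimal $\tilde C$ must also make the last term vanish, which proves uniqueness.

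If $G$ is singular, apply this to $C_\varepsilon=U(\Sigma^2+\varepsilon I)^{1/2}V^T$. Replacing $G$ by $G+\varepsilon I$ raises the objective by at most $\varepsilon N$. Since $\mu$ is a distance, it is continuous in $C$, and we may let $\varepsilon\to0$. \epf

At stationary points, where $\mu_{\rm ext}=0$, the program can be solved explicitly.

\begin{corollary}\label{stat}
Let $d=1$, $\theta=\gamma$ and $\sigma_N>0$, and let $Z$ be parallel to $v_k$. Then
\[
\mu^2=\min_t\Bigl\{(\sigma_k-t)^2+\sum_{i>k}(t-\sigma_i)_+^2\Bigr\}.
\]
\end{corollary}

\pf The minimizer $t$ lies in $[\sigma_N,\sigma_k]$ and satisfies $\sigma_k-t=\sum_{i>k}(t-\sigma_i)_+$. Put $\tilde\sigma_k=t$ and $\tilde\sigma_i=\max\{\sigma_i,t\}$ for $i\ne k$. Let $T=V\diag(\sigma_i/\tilde\sigma_i)V^T$. The equation for $t$ gives $\tr T=N$, so (\ref{dualc}) holds. The matrix $CT^{-1}=U\diag(\tilde\sigma_i)V^T$ is feasible. Its Gram matrix $H$ satisfies $\tr(H(I-T))=\sum_i\tilde\sigma_i(\tilde\sigma_i-\sigma_i)=0$. By (\ref{id}) it is optimal. \epf

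{\bf Remark 1.} If $k=1$ and $\sigma_2$ is less than the mean of the singular values, then $\mu^2=\|C\|_F^2-\|C\|_*^2/N$, and the unique optimal perturbation has rank $n+1$. Thus the perturbations of rank at most two that suffice for ordinary least squares \cite{WKS} do not suffice here.

{\bf Remark 2.} The value $\mu$ is nondecreasing in $\theta$. Since the feasible set is closed, its limit as $\theta\to\infty$ is the backward error for perturbations of $A$ alone.

\section{Closed-form bounds on the backward error}

We now take $\theta=\gamma<\infty$, so that $D=I$. Let $\Zs$ be the range of $Z$, let $P$ be the orthogonal projector onto $\Zs$, and put $P^\perp=I-P$. By Lemma \ref{cone}, $\tilde C$ is feasible if and only if it has an SVD whose last $d$ right singular vectors span $\Zs$. We use only this description. The results therefore hold for every $d$-dimensional subspace $\Zs$, and they also give the backward error of $\Zs^\perp$ as a dominant singular subspace. When needed we write $\mu(C,\Zs)$ and $\nu(C,\Zs)$.

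\subsection{Bounds based on the SVD of $[A\ \ \gamma B]$}

Choose an orthonormal basis $Q\in\R^{N\times d}$ of $\Zs$ for which $V_2^TQ$ is symmetric positive semidefinite. This is possible by the polar decomposition, and any such choice may be used. Put $\Xi=V_1^TQ$, with entries $\xi_{ij}$ indexed by $1\le i\le n<j\le N$. Then $V_2^TQ=(I-\Xi^T\Xi)^{1/2}$, and hence
\begin{equation}\label{cs}
\|Pv_i\|^2=\sum_{j>n}\xi_{ij}^2\quad(i\le n),\qquad
\|P^\perp v_j\|^2=\sum_{i\le n}\xi_{ij}^2\quad(j>n).
\end{equation}
In the CS decomposition, $\Xi$ is the block that carries the sines of the angles between $\Zs$ and the range of $V_2$. For $a,c\ge0$ define
\[
\phi(a,c)=\frac{a^2-c^2}{\sqrt{a^2+c^2}},\qquad \phi(0,0)=0 .
\]
Our estimate is
\begin{equation}\label{nu}
\nu=\Bigl(\sum_{i\le n<j}\phi(\sigma_i,\sigma_j)^2\,\xi_{ij}^2\Bigr)^{1/2}.
\end{equation}
For $d=1$ this is the quantity in (\ref{main}). In the setting of (\ref{jl}) we have $\phi(\sigma_i,\sigma_{n+1})=1/s_i$ and $V_1^TZ_x=0$, so
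\[
\nu=\frac{\|S^{-1}V_{11}^T(y-x)\|}{\sqrt{1+\|y\|^2}} .
\]
The matrix here is the inverse of the one in (\ref{jl}).

We need two lemmas. The first is a form of the argument behind the Araki--Yamagami inequality \cite{AY,Kit}. The second is a case of the triangle inequality for the square root of the triangular discrimination \cite{Top}.

\begin{lemma}\label{overlap}
Let $\tilde C=C+E$ have a thin SVD with singular triplets $(\tilde\sigma_k,\tilde u_k,\tilde v_k)$. Then
\[
\sum_{i,k=1}^N\phi(\sigma_i,\tilde\sigma_k)^2(v_i^T\tilde v_k)^2\le2\|E\|_F^2 .
\]
\end{lemma}

\pf From $\tilde C^T\tilde C-C^TC=C^TE+E^T\tilde C$ we obtain
\[
(\tilde\sigma_k^2-\sigma_i^2)\,v_i^T\tilde v_k=\sigma_i\,u_i^TE\tilde v_k+\tilde\sigma_k\,\tilde u_k^TEv_i .
\]
By the Cauchy--Schwarz inequality, the $(i,k)$ term of the sum is at most $(u_i^TE\tilde v_k)^2+(\tilde u_k^TEv_i)^2$. Summing over $i$ and $k$ gives the result. \epf

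\begin{lemma}\label{tri}
The function $\phi$ is increasing in its first argument and decreasing in its second. If $a\ge c\ge0$ and $\tau\ge0$, then
\[
\phi(a,c)\le\phi(a,\tau)_++\phi(\tau,c)_+ .
\]
\end{lemma}

\pf Monotonicity follows by differentiation, and it settles the cases $\tau\ge a$ and $\tau\le c$. Let $c<\tau<a$. The mean of $a^2+\tau^2$ and $\tau^2+c^2$, with weights proportional to $a^2-\tau^2$ and $\tau^2-c^2$, is $a^2+c^2$. Jensen's inequality for the convex function $s^{-1/2}$ now gives the claim. \epf

In the next proof we split the singular values at a threshold. A similar device is used for the excess risk of principal component analysis in \cite{RW}.

\begin{theorem}\label{gen}
For every $C$ and every $\Zs$,
\[
\nu/2\le\mu\le2\nu .
\]
For all $n$ and $d$, the constant $1/2$ is best possible.
\end{theorem}

\pf Let $\tilde C=C+E$ be feasible. Choose its SVD so that $\tilde v_{n+1},\dots,\tilde v_N$ span $\Zs$, and put $\tau=\tilde\sigma_{n+1}$. In Lemma \ref{overlap}, keep only the terms in which exactly one of the two indices exceeds $n$. By the monotonicity of $\phi$, (\ref{cs}) and Lemma \ref{tri},
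\begin{align*}
2\|E\|_F^2&\ge\sum_{i\le n}\phi(\sigma_i,\tau)_+^2\|Pv_i\|^2+\sum_{j>n}\phi(\tau,\sigma_j)_+^2\|P^\perp v_j\|^2\\
&=\sum_{i\le n<j}\bigl(\phi(\sigma_i,\tau)_+^2+\phi(\tau,\sigma_j)_+^2\bigr)\xi_{ij}^2\ \ge\ \frac{\nu^2}{2}.
\end{align*}
This is the lower bound.

For the upper bound, take instead $\tau=\sigma_{n+1}$. Let $M=V\Sigma V^T$, and let $M-\tau I=M_+-M_-$ be the splitting into positive and negative parts. Define
\[
\tilde M=\tau I+P^\perp M_+P^\perp-PM_-P .
\]
This matrix commutes with $P$. Its eigenvalues lie in $[0,\tau]$ on $\Zs$ and in $[\tau,\infty)$ on $\Zs^\perp$. So $UV^T\tilde M$ is feasible. Since $C=UV^TM$, we get from (\ref{cs})
\begin{align*}
\mu^2\le\|M-\tilde M\|_F^2
&=\|PM_+P\|_F^2+\|P^\perp M_-P^\perp\|_F^2+2\|P^\perp(M_+-M_-)P\|_F^2\\
&\le4\|M_+P\|_F^2+4\|M_-P^\perp\|_F^2\\
&=4\sum_{i\le n<j}\bigl((\sigma_i-\tau)^2+(\tau-\sigma_j)^2\bigr)\xi_{ij}^2 .
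\end{align*}
Each coefficient in the last sum is at most $(\sigma_i-\sigma_j)^2\le\phi(\sigma_i,\sigma_j)^2$. Hence $\mu\le2\nu$.

Finally, let $\sigma_n>\sigma_{n+1}>0$, and let $\Zs$ be spanned by $v_n$ and $v_{n+2},\dots,v_N$. For a generic $V$, this subspace is the range of some $Z_Y$ and the TLS problem has a unique solution. Here $\nu=\phi(\sigma_n,\sigma_{n+1})$. Replacing $\sigma_n$ and $\sigma_{n+1}$ by their mean gives a feasible matrix, so
\[
\frac{\mu}{\nu}\le\frac{\sqrt{\sigma_n^2+\sigma_{n+1}^2}}{\sqrt2\,(\sigma_n+\sigma_{n+1})}.
\]
The right-hand side tends to $1/2$ as $\sigma_n/\sigma_{n+1}\to1$. \epf

Near the solution the estimate is asymptotically exact. For $d=1$, other estimates with this property are given in \cite{CGP,CT}.

\begin{proposition}\label{asy}
Fix $C$ with $\sigma_n>\sigma_{n+1}$, and let $\varepsilon=\|\Xi\|_F\to0$. Then $\mu=\nu+O(\varepsilon^2)$ and $\mu/\nu\to1$.
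\end{proposition}

\pf We use the direct rotation \cite{DK}
\[
\Omega(\Xi)=\begin{bmatrix}(I-\Xi\Xi^T)^{1/2}&\Xi\\-\Xi^T&(I-\Xi^T\Xi)^{1/2}\end{bmatrix}.
\]
It is orthogonal, its diagonal blocks are $I+O(\varepsilon^2)$, and the last $d$ columns of $V\Omega(\Xi)$ form $Q$.

Let $\Xi'$ have entries $2\sigma_i\sigma_j\xi_{ij}/(\sigma_i^2+\sigma_j^2)$, so that $\|\Xi'\|_F\le\varepsilon$. The matrix $U\Omega(\Xi')\Sigma\,\Omega(\Xi)^TV^T$ is feasible. Its distance from $C$ is the Frobenius norm of $\Omega(\Xi')\Sigma-\Sigma\Omega(\Xi)$. The diagonal blocks of this difference are $O(\varepsilon^2)$. For $i\le n<j$, its $(i,j)$ and $(j,i)$ entries are $\sigma_i$ and $\sigma_j$ times
\[
\xi_{ij}\,\frac{\sigma_j^2-\sigma_i^2}{\sigma_i^2+\sigma_j^2}.
\]
The squares of these entries sum to $\nu^2$. Thus $\mu\le\nu+O(\varepsilon^2)$.

Now let $E$ be optimal, so that $\|E\|_F=O(\varepsilon)$, and put $F=U^TEV$. The off-diagonal blocks of $\Omega(\Xi)^TV^T(C+E)^T(C+E)V\Omega(\Xi)$ vanish. Therefore
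\[
(\sigma_i^2-\sigma_j^2)\xi_{ij}+\sigma_iF_{ij}+\sigma_jF_{ji}=O(\varepsilon^2),\qquad i\le n<j .
\]
It follows that $\phi(\sigma_i,\sigma_j)|\xi_{ij}|\le(F_{ij}^2+F_{ji}^2)^{1/2}+O(\varepsilon^2)$, and so $\nu\le\mu+O(\varepsilon^2)$. The last assertion follows from $\nu\ge(\sigma_n-\sigma_{n+1})\varepsilon$. \epf

\subsection{Optimal constants for one right-hand side}

Let $d=1$, let $v$ be a unit vector spanning $\Zs$, and write $\sigma=\sigma_{n+1}$. If $\sigma>0$, then
\begin{equation}\label{nug}
\nu^2=g^T(G+\sigma^2I)^{-1}g,\qquad g=(G-\sigma^2I)v .
\end{equation}
So $\nu$ can be computed from the smallest singular value and one linear solve. If $\sigma=0$, then $\nu=\|Cv\|$.

\begin{theorem}\label{one}
For $d=1$ we have $\nu/2\le\mu\le\nu$, and both constants are best possible. If $\sigma>0$ and $u$ is the unit vector along $C(G+\sigma^2I)^{-1}v$, then
\[
\tilde C=\sigma uv^T+(I-uu^T)C(I-vv^T)
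\]
is feasible and $\|\tilde C-C\|_F\le\nu$.
\end{theorem}

\pf The lower bound and the optimality of both constants follow from Theorem \ref{gen} and Proposition \ref{asy}. If $\sigma=0$, then $C(I-vv^T)$ is feasible and lies at distance $\nu$ from $C$. Otherwise we scale $C$ so that $\sigma=1$. Put
\[
J=(G-I)(G+I)^{-1},\qquad m_1=v^TJv,\qquad m_2=v^TJ^2v,\qquad\rho=1-m_2 .
\]
Since $0\preceq J\prec I$, we have $0\le m_2\le m_1<1$. The identities $I-J^2=4G(G+I)^{-2}$ and $I+J=2G(G+I)^{-1}$ give
\[
u=\frac{2}{\sqrt\rho}\,C(G+I)^{-1}v,\qquad C^Tu=\frac{(I+J)v}{\sqrt\rho}.
\]

We first prove feasibility. Clearly $\tilde Cv=u$ and $\tilde C^Tu=v$. Let $p\perp v$. By the Cauchy--Schwarz inequality and $0\preceq G-I\preceq4G$,
\[
(p^TJv)^2\le p^T(G-I)p\cdot v^T(G-I)(G+I)^{-2}v\le\rho\;p^T(G-I)p .
\]
Hence
\[
\|\tilde Cp\|^2=p^TGp-\frac{(p^TJv)^2}{\rho}\ge\|p\|^2 .
\]
So $v$ is a right singular vector of $\tilde C$ for its smallest singular value.

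We now bound the distance. Splitting $\tilde C-C$ along $v$ and $v^\perp$ gives
\begin{align*}
\|\tilde C-C\|_F^2&=\|u-Cv\|^2+\|(I-vv^T)C^Tu\|^2\\
&=1+\|Cv\|^2-\frac{2(1+m_1)}{\sqrt\rho}+\frac{m_2-m_1^2}{\rho}.
\end{align*}
On the other hand, $(G-I)^2(G+I)^{-1}=G+I-2(I+J)$, so $\nu^2=1+\|Cv\|^2-2(1+m_1)$. Thus
\[
\nu^2-\|\tilde C-C\|_F^2=2(1+m_1)\Bigl(\frac1{\sqrt{1-m_2}}-1\Bigr)-\frac{m_2-m_1^2}{1-m_2}.
\]
The first term is at least $m_2$, because $(1-m_2)^{-1/2}\ge1+m_2/2$. The subtracted term is at most $m_2$, because $m_1^2\ge m_2^2$. This completes the proof. \epf

{\bf Remark 3.} The construction uses only $G\succeq\sigma^2I$. Hence $\mu\le\nu$ remains true if $\sigma$ in (\ref{nug}) is replaced by any positive lower bound for $\sigma_{n+1}$.

For large problems even the linear solve can be avoided.

\begin{corollary}
Let $d=1$, $\omega=\|Cv\|$ and $g=(G-\sigma^2I)v\ne0$. Then
\begin{align*}
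\mu&\ge\frac12\max\Bigl\{\frac{\omega^2-\sigma^2}{\sqrt{\omega^2+\sigma^2}},\ \frac{\|g\|^2}{\sqrt{\|Cg\|^2+\sigma^2\|g\|^2}}\Bigr\},\\
\mu&\le\min\Bigl\{\sqrt{\omega^2-\sigma^2},\ \frac{\|g\|}{\sqrt{\sigma_n^2+\sigma^2}}\Bigr\}.
\end{align*}
\end{corollary}

\pf We have $g=\sum_{i\le n}(\sigma_i^2-\sigma^2)(v_i^Tv)v_i$. The Cauchy--Schwarz inequality gives $|p^Tg|\le\nu\,(\|Cp\|^2+\sigma^2\|p\|^2)^{1/2}$ for every $p$. Taking $p=v$ and $p=g$ and applying Theorem \ref{one} gives the lower bounds. The upper bounds follow from $\phi(\sigma_i,\sigma)^2\le\sigma_i^2-\sigma^2$ and $\sigma_i\ge\sigma_n$ for $i\le n$. \epf

\subsection{The data least squares problem}

In the DLS model $b$ is exact, so it is natural to perturb only $A$. Let $\mu_{\rm DLS}$ be the least $\|\Delta A\|_F$ for which $y$ minimizes $\|(A+\Delta A)x-b\|/\|x\|$ over $x\neq0$.

\begin{theorem}\label{dls}
Let $n\ge2$, $b\ne0$ and $y\ne0$. Put $q=b/\|b\|$, let $[q\ \ Q_b]$ be orthogonal, and define
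\[
A_\perp=Q_b^TA,\qquad\eta=\frac{|q^T(Ay-b)|}{\|y\|},\qquad\mathcal Y={\rm span}\{y\}.
\]
Then $\mu_{\rm DLS}^2=\eta^2+\mu(A_\perp,\mathcal Y)^2$. Consequently,
\[
\frac12\sqrt{\eta^2+\nu(A_\perp,\mathcal Y)^2}\ \le\ \mu_{\rm DLS}\ \le\ \sqrt{\eta^2+\nu(A_\perp,\mathcal Y)^2}.
\]
\end{theorem}

\pf For $\tilde A=A+\Delta A$,
\[
\frac{\|\tilde Ax-b\|^2}{\|x\|^2}=\frac{\|Q_b^T\tilde Ax\|^2}{\|x\|^2}+\frac{(q^T\tilde Ax-\|b\|)^2}{\|x\|^2}.
\]
Let $w$ be a right singular vector of $Q_b^T\tilde A$ for its smallest singular value. If $q^T\tilde Aw\neq0$, a multiple of $w$ annihilates the second term. Otherwise that term tends to zero along $x=sw$ as $s\to\infty$. In both cases the infimum is $\sigma_{\min}(Q_b^T\tilde A)^2$.

So $y$ is a minimizer if and only if $q^T\tilde Ay=\|b\|$ and $y$ is a right singular vector of $Q_b^T\tilde A$ for its smallest singular value. These two conditions constrain $q^T\Delta A$ and $Q_b^T\Delta A$ separately. The least norms are $\eta$ and $\mu(A_\perp,\mathcal Y)$. Theorem \ref{one} applies to $A_\perp$, which has $m-1\ge n$ rows. \epf

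\section{An exactly solvable example}

Take $\gamma=\theta=1$, $A=[2\ \ 1]^T$ and $b=[1\ \ 2]^T$. Then $\sigma_1=3$, $\sigma_2=1$ and $x=1$. Let $\psi\in[0,\pi/2]$ be the angle between $\Zs$ and $v_2$. We have
\[
\sin\psi=\frac{|y-1|}{\sqrt{2(1+y^2)}},\qquad\nu=\frac{8\sin\psi}{\sqrt{10}} .
\]
In an orthonormal basis adapted to $(\Zs^\perp,\Zs)$, the matrix $G$ has diagonal entries $5+4\cos2\psi$ and $5-4\cos2\psi$, and off-diagonal entry $4\sin2\psi$. Choose $w\in[0,1/2]$ with $10w/(1+w^2)=4\sin2\psi$. Then
\[
G=T\diag(h_1,h_2)\,T,\qquad T=\begin{bmatrix}1&w\\w&1\end{bmatrix},
\]
where $h_1+h_2=10/(1+w^2)$ and $h_1-h_2=8\cos2\psi/(1-w^2)$.

The extended problem allows every diagonal Gram matrix $H$, and $\tr(H(I-T))=0$ for all of them. So (\ref{id}) gives
\[
\mu_{\rm ext}^2=w^2(h_1+h_2)=5-\sqrt{25-16\sin^22\psi}.
\]
If $\psi\le\pi/4$, then $h_1\ge h_2$, and $\mu=\mu_{\rm ext}$. If $\psi\ge\pi/4$, we use $T=C/2$ in the original basis. It satisfies (\ref{dualc}), and $CT^{-1}=2I$ is feasible. Since $\tr T=2$, identity (\ref{id}) gives $\mu=\|C-2I\|_F=\sqrt2$. Table 1 evaluates these formulas.

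\begin{table}[h]
\centering
\caption{Extended backward error, true backward error and estimate.}
\begin{tabular}{|r|c|c|c|c|}\hline
$y$&$\mu_{\rm ext}$&$\mu$&$\nu$&$\mu/\nu$\\\hline
$0.9$&0.1329&0.1329&0.1330&1.00\\
$0.5$&0.7834&0.7834&0.8000&0.98\\
$0$&1.4142&1.4142&1.7889&0.79\\
$-0.5$&0.7834&1.4142&2.4000&0.59\\
$-0.9$&0.1329&1.4142&2.5263&0.56\\
$-1$&0&1.4142&2.5298&0.56\\\hline
\end{tabular}
\end{table}

The extended error takes the same value at $y$ and $-y$. It underestimates $\mu$ for every $y<0$, and the ratio $\mu/\mu_{\rm ext}$ is unbounded near $y=-1$. The estimate $\nu$ stays within the factor two of Theorem \ref{one}.

\section{Concluding remarks}

We have determined the minimal backward error of the TLS, scaled TLS and DLS problems without dropping the singular value inequality. Its square is the value of a semidefinite program for every approximate solution and every weight. The SVD of the data gives a closed-form estimate that is correct within an optimal factor two for one right-hand side, and within a factor four for several.

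Two refinements remain open. We do not know the best upper constant in Theorem \ref{gen} for $d>1$. Also, our closed-form estimates cover $\theta=\gamma$ and the DLS problem with exact $b$. For other finite weights, Theorems \ref{primal} and \ref{dual} give the exact value, but transferring the estimate by comparison of norms loses a factor $\max\{\theta/\gamma,\gamma/\theta\}$.

\end{document}
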